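\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,left=35mm,right=35mm,top=30mm,bottom=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand*{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title[Commuting flows of Sobolev vector fields]
{A short proof that Sobolev vector fields with vanishing Lie bracket
have commuting flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37C10, 35F35, 46E35}
\keywords{Regular Lagrangian flows, Lie brackets, Sobolev vector fields}

\begin{document}

\begin{abstract}
Let $X,Y\in W^{1,p}_{loc}(\R^d)\cap L^\infty$ have bounded divergence and
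vanishing Lie bracket. Bianchini and Talamini recently showed that their
Regular Lagrangian flows commute if $p\ge2$, and need not commute if $p<2$.
We give a shorter proof. It rests on one inequality for smooth flows, which
says that a logarithmic $L^2$ measure of their commutator grows essentially
by a factor $\sqrt2$ when one of the two times is doubled. No Lipschitz
truncation, short time estimate or exceptional set is needed. The same
inequality gives the known quantitative estimate for $p>2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\in W^{1,p}_{loc}(\R^d)\cap L^\infty$ be a vector field with
$\dv X\in L^\infty$. By the theory of DiPerna and Lions \cite{DL}, extended
to $BV$ fields by Ambrosio \cite{A}, it has a \emph{Regular Lagrangian flow}
$\Phi^t_X$, unique up to null sets. This means that $t\mapsto\Phi^t_X(x)$ is
an absolutely continuous integral curve of $X$ starting at $x$, for almost
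every $x$, and that
\begin{equation}\label{eq:compr}
(\Phi^t_X)_\sharp\mathcal L^d\le C_T\,\mathcal L^d\qquad\text{for }|t|\le T.
\end{equation}
For smooth fields, $\Phi^t_X$ and $\Phi^s_Y$ commute for all times exactly
when the bracket
\[
[X,Y]:=DX\,Y-DY\,X
\]
is zero. For Sobolev fields, commutation still forces $[X,Y]=0$ almost
everywhere \cite{CT}. The converse was first obtained in the following cases.
\begin{enumerate}
\item Both fields are locally Lipschitz \cite{RS} or, for small times,
log-Lipschitz \cite{Y}.
\item The flow of $X$ has a locally bounded weak derivative in the direction
of $Y$ \cite{CT}.
\item One field is Lipschitz and the other is Sobolev \cite{CT,RST}.
\item The fields are continuous and $d=2$ \cite{RZ}.
\end{enumerate}
Bianchini and Talamini \cite{BT} then settled the problem in every dimension
$d\ge2$. Our purpose is to give a simpler proof of their theorem.

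\begin{thm}[\cite{BT}]\label{thm:main}
Let $p\ge2$, and let $X,Y\in W^{1,p}_{loc}(\R^d)\cap L^\infty$ have bounded
divergence. If $[X,Y]=0$ almost everywhere, then for every $t,s\in\R$
\begin{equation}\label{eq:comm}
\Phi^t_X\circ\Phi^s_Y=\Phi^s_Y\circ\Phi^t_X\qquad\text{almost everywhere.}
\end{equation}
For $1\le p<2$ there are divergence free fields
$X,Y\in W^{1,p}_{loc}(\R^d)\cap L^\infty$ with $[X,Y]=0$ such that, for every
$t,s>0$, the two sides of \eqref{eq:comm} differ almost everywhere in a
nonempty open set.
\end{thm}

Throughout the paper we write
\[
\Gamma_{t,s}(x):=\big|\Phi^t_X\circ\Phi^s_Y(x)-\Phi^s_Y\circ\Phi^t_X(x)\big|.
\]

\subsection{Logarithmic functional and commutation}
The proof in \cite{BT} first estimates $\Gamma_{h,h}$ for small $h$, by
comparing the flows with those of Lipschitz truncations of the fields. It then
expands $\Gamma_{1,1}$ into $4^k$ commutators of size $2^{-k}$, and controls
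the maps composed with them by Lusin--Lipschitz estimates, discarding an
exceptional set for each term at each scale.

We keep from \cite{BT} the idea of halving the times repeatedly, with a
threshold for the maximal function $g$ of $DX,DY$ that depends on the scale.
What changes is the quantity being estimated. We use
\[
E(t,s)=\Big\|\log\Big(1+\sqrt{\Gamma_{t,s}/\delta}\,\Big)\Big\|_{L^2},
\]
a variant of the functionals of Crippa and De Lellis \cite{CDL} (see also
\cite{ALM}). The logarithm turns Gronwall factors into additive errors, so
that nothing has to be discarded. The square root makes the square of the
integrand subadditive in $\Gamma$, so that four commutators cost a factor
$\sqrt4=2$. This is also the factor by which the time grows. Up to harmless
corrections, the result is
\[
\frac{E(2h,2h)}{2h}\le\frac{E(h,h)}{h}+C\,\big\|(g-h^{-1/2})_+\big\|_{L^2}.
\]
We apply this to the fields mollified at scale $\eps$, with $\delta=\eps$.
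As $h\to0$, the ratio $E(h,h)/h$ is controlled by Taylor's formula. Only
$O(\log(1/\eps))$ dyadic scales produce an error, and the errors tend to zero
with $h$. Thus $E(1,1)=o(\log(1/\eps))$, whereas a failure of commutation would
make $E(1,1)$ of order $\log(1/\eps)$.

The plan of combining an a priori estimate with approximation was proposed in
the introduction of \cite{CT}, and it is the one followed in \cite{Y} for
log-Lipschitz fields. The new ingredients here are the choice of $E$, its
doubling inequality (Lemma \ref{lem:double}), and the above count of scales.

\subsection{Quantitative commutation}
A different choice of parameters in the same estimate recovers the second
theorem of \cite{BT}.

\begin{thm}[\cite{BT}]\label{thm:quant}
Let $2<p<\infty$, and let $X,Y\in W^{1,p}_{loc}(\R^d)\cap L^\infty$ have
bounded divergence. Given $r,T>0$, set $R=r+T(\|X\|_\infty+\|Y\|_\infty)$. Then
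\[
\sup_{|t|,|s|\le T}\int_{B_r}\Gamma_{t,s}\dif x\le
C\left[\log\left(1+\frac1{\|[X,Y]\|_{L^1(B_R)}}\right)\right]^{-p},
\]
where $C$ depends on $d,p,r,T$ and on bounds for $X,Y$ in
$W^{1,p}\cap L^\infty(B_{R+1})$ and for $\dv X,\dv Y$ in $L^\infty(B_{R+1})$.
\end{thm}

\subsection{The regime $p<2$}
Here we claim no novelty. The example is the double cover of the plane, which
goes back to Nelson \cite{N}, in the form given in \cite{BT}. It is verified in
Section \ref{sec:example}, so that Theorem \ref{thm:main} is proved in full.

\section*{AI use}
The argument and the text were produced by an AI model, Claude, taking
\cite{BT} as the starting point.

\section{Doubling estimate}

\subsection{Maximal functions and mollifications}
Let $\rho_\eps\ge0$ be a standard mollifier supported in $B_\eps$, and write
$f_\eps=f*\rho_\eps$. We rely on two classical facts.
\begin{enumerate}
\item[(a)] If $f\in W^{1,p}(\R^d;\R^m)$ and $1<p<\infty$, then
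\[
|f(x)-f(y)|\le(g(x)+g(y))\,|x-y|
\]
for all $x,y$ outside a null set, where $g$ is a constant multiple of the
maximal function of $|Df|$. In particular $\|g\|_{L^p}\le C\|Df\|_{L^p}$.
See \cite[Theorem 1]{H}.
\item[(b)] If $X\in W^{1,1}_{loc}\cap L^\infty$ has bounded divergence, then
$\Phi^t_{X_\eps}\to\Phi^t_X$ in $L^1_{loc}$ as $\eps\to0$, for every $t$. See
\cite{DL} or \cite[Theorem 6.6]{A}.
\end{enumerate}
Mollification does not increase the $L^\infty$ norm of a field or of its
divergence. The next lemma collects the other routine properties that we need.

\begin{lemma}\label{lem:moll}
Let $2\le p<\infty$ and $R>0$, and let $X,Y\in W^{1,p}_{loc}\cap L^\infty$ have
bounded divergence. There is $g\ge0$, with
$\|g\|_{L^p(\R^d)}\le C\|(X,Y)\|_{W^{1,p}(B_{R+1})}$, such that for
$0<\eps<1/2$:
\begin{enumerate}
\item[(i)] $|Z_\eps(x)-Z_\eps(y)|\le(g_\eps(x)+g_\eps(y))|x-y|$ for
$Z\in\{X,Y\}$ and all $x,y\in B_R$;
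\item[(ii)] $\big\|[X_\eps,Y_\eps]-[X,Y]_\eps\big\|_{L^1(B_R)}
\le4\eps\|DX\|_{L^2(B_{R+1})}\|DY\|_{L^2(B_{R+1})}$.
\end{enumerate}
Moreover, if $\Gamma^\eps_{t,s}$ denotes the function $\Gamma_{t,s}$ of the
pair $X_\eps,Y_\eps$, then
\begin{enumerate}
\item[(iii)] $\Gamma^\eps_{t,s}\to\Gamma_{t,s}$ in $L^1_{loc}$ as $\eps\to0$,
for every $t,s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply (a) to $\chi\,(X,Y)$, where $\chi\in C^\infty_c(B_{R+1})$ equals $1$
on $B_{R+1/2}$. Write the inequality at $x-z$ and $y-z$, and integrate against
$\rho_\eps(z)$.

(ii) We have
\[
DX_\eps\,Y_\eps(x)-(DX\,Y)_\eps(x)
=\int\rho_\eps(z)\,DX(x-z)\big(Y_\eps(x)-Y(x-z)\big)\dif z,
\]
and $\|Y_\eps-Y(\cdot-z)\|_{L^2(B_R)}\le2\eps\|DY\|_{L^2(B_{R+1})}$ for
$|z|\le\eps$. Use the Cauchy--Schwarz inequality in $x$, and then exchange $X$
and $Y$.

(iii) Fix $r>0$. The maps $\Phi^s_{Y_\eps}$ and $\Phi^s_Y$ send $B_r$ into a
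fixed ball $B$ and satisfy \eqref{eq:compr} uniformly in $\eps$. Hence, for any
Lipschitz map $f$,
\begin{align*}
\|\Phi^t_{X_\eps}\circ\Phi^s_{Y_\eps}-\Phi^t_X\circ\Phi^s_Y\|_{L^1(B_r)}
&\le C\|\Phi^t_{X_\eps}-f\|_{L^1(B)}+C\|f-\Phi^t_X\|_{L^1(B)}\\
&\quad+\operatorname{Lip}(f)\,\|\Phi^s_{Y_\eps}-\Phi^s_Y\|_{L^1(B_r)}.
\end{align*}
Let $\eps\to0$ using (b), and then let $f\to\Phi^t_X$ in $L^1(B)$. The other
composition is treated in the same way.
\end{proof}

\subsection{The logarithmic functional}\label{sec:setting}
Set $\ell(u):=\log(1+\sqrt u)$. This function is increasing, and for
$u,v,a\ge0$
\begin{equation}\label{eq:ell}
\ell(u)^2\le u,\qquad
\ell(u+v)^2\le\ell(u)^2+\ell(v)^2,\qquad
\ell(e^au)\le\ell(u)+\frac a2.
\end{equation}
The first and third inequalities are clear. The second holds because
$\ell(u)/\sqrt u$, and hence $\ell(u)^2/u$, is decreasing.

In the rest of this section $X,Y$ are \emph{smooth} and bounded. We fix $r>0$,
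a radius $R\ge r+\|X\|_\infty+\|Y\|_\infty$, a bound $K$ for $|\dv X|$ and
$|\dv Y|$ in $B_R$, and a continuous function $g\ge0$ such that
\begin{equation}\label{eq:g}
|Z(x)-Z(y)|\le(g(x)+g(y))\,|x-y|\qquad\text{for }Z\in\{X,Y\},\ x,y\in B_R.
\end{equation}
For $0\le t,s\le1$ and $\delta,M>0$, let $\Omega_{t,s}$ be the ball of radius
$R-t\|X\|_\infty-s\|Y\|_\infty$ centred at the origin, and define
\[
E_\delta(t,s):=\big\|\ell(\Gamma_{t,s}/\delta)\big\|_{L^2(\Omega_{t,s})},
\qquad
\omega(M):=\|(g-M)_+\|_{L^2(B_R)}.
\]
Let $\Psi$ be a composition of flows of $X$ and $Y$ with total time $\tau$,
whose trajectories issuing from a set $U$ stay in $B_R$. By Liouville's formula
its Jacobian is at least $e^{-K\tau}$ on $U$, so
\begin{equation}\label{eq:liou}
\|f\circ\Psi\|_{L^2(U)}\le e^{K\tau/2}\|f\|_{L^2(\Psi(U))}.
\end{equation}

\subsection{Doubling one of the times}

\begin{lemma}\label{lem:double}
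For $0<t\le1/2$, $0<s\le1$ and $\delta,M>0$,
\[
E_{e^{2Mt}\delta}(2t,s)\le
\sqrt2\,e^{Kt/2}\big(E_\delta(t,s)+e^K\,t\,\omega(M)\big).
\]
The same holds with the roles of $(X,t)$ and $(Y,s)$ exchanged.
\end{lemma}

\begin{proof}
Write $A=\Phi^t_X$ and $S=\Phi^s_Y$, and let $x\in\Omega_{2t,s}$. Passing
through the point $ASAx$ gives
\[
\Gamma_{2t,s}(x)=|AASx-SAAx|\le|A(ASx)-A(SAx)|+\Gamma_{t,s}(Ax).
\]
The trajectories $\Phi^\tau_X(ASx)$ and $\Phi^\tau_X(SAx)$, $0\le\tau\le t$,
stay in $B_R$ and start at distance $\Gamma_{t,s}(x)$. By \eqref{eq:g}, the
bound $g\le M+(g-M)_+$ and Gronwall's lemma, they end at distance at most
$e^{2Mt+G(x)}\Gamma_{t,s}(x)$, where
\[
G(x):=\int_0^t\Big[(g-M)_+\big(\Phi^\tau_X(ASx)\big)
+(g-M)_+\big(\Phi^\tau_X(SAx)\big)\Big]\dif\tau .
\]
Thus $\Gamma_{2t,s}\le e^{2Mt+G}(\Gamma_{t,s}+\Gamma_{t,s}\circ A)$ in
$\Omega_{2t,s}$, and \eqref{eq:ell} yields
\[
\ell\Big(\frac{\Gamma_{2t,s}}{e^{2Mt}\delta}\Big)\le
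\bigg[\ell\Big(\frac{\Gamma_{t,s}}\delta\Big)^2
+\ell\Big(\frac{\Gamma_{t,s}\circ A}\delta\Big)^2\bigg]^{1/2}+\frac G2 .
\]
Now take norms in $L^2(\Omega_{2t,s})$. Both $\Omega_{2t,s}$ and
$A(\Omega_{2t,s})$ lie in $\Omega_{t,s}$, so by \eqref{eq:liou} the first term
on the right has norm at most $\sqrt2\,e^{Kt/2}E_\delta(t,s)$. By Minkowski's
inequality and \eqref{eq:liou}, with total time at most $2t+s\le2$, the second
has norm at most $e^K\,t\,\omega(M)$. The last assertion follows because all
the definitions are symmetric in the two fields.
\end{proof}

\section{A quantitative commutation estimate}

Iterating Lemma \ref{lem:double} gives an a priori bound on the commutator at
time one. Both theorems will follow from it.

\begin{prop}\label{prop:key}
In the setting of Section \ref{sec:setting}, for all $\delta,\lambda>0$,
\begin{equation}\label{eq:key}
\Big\|\ell\Big(\frac{\Gamma_{1,1}}{e^{10\lambda}\delta}\Big)\Big\|_{L^2(B_r)}
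\le2e^{2K}\bigg[\Big(\frac{\|[X,Y]\|_{L^1(B_R)}}{\delta}\Big)^{1/2}
+\sum_{j\ge1}\omega\big(\lambda2^{j/2}\big)\bigg].
\end{equation}
\end{prop}

\begin{proof}
Applying Lemma \ref{lem:double} once in each variable, we get for $0<h\le1/2$
\begin{equation}\label{eq:square}
\frac{E_{e^{4Mh}\delta}(2h,2h)}{2h}\le
e^{Kh}\Big(\frac{E_\delta(h,h)}h+2e^K\omega(M)\Big).
\end{equation}
For $j\ge0$ set
\[
h_j=2^{-j},\quad M_j=\lambda2^{j/2},\quad
\delta_j=\delta\exp\Big(4\sum_{i>j}M_ih_i\Big),\quad
a_j=\frac{E_{\delta_j}(h_j,h_j)}{h_j}.
\]
Since $4\sum_{i\ge1}2^{-i/2}<10$, we have
$\delta\le\delta_j\le e^{10\lambda}\delta$. In particular the left side of
\eqref{eq:key} is at most $a_0$. With $h_j,M_j,\delta_j$ in place of
$h,M,\delta$, inequality \eqref{eq:square} reads
$a_{j-1}\le e^{Kh_j}(a_j+2e^K\omega(M_j))$. As $\sum_{j\ge1}h_j=1$, it follows
that
\[
a_0\le e^K\Big(a_k+2e^K\sum_{j=1}^k\omega(M_j)\Big)\qquad\text{for every }k.
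\]
Finally, Taylor's formula gives $\Gamma_{h,h}=h^2|[X,Y]|+O(h^3)$ uniformly in
$B_R$. Since $\ell(u)^2\le u$,
\[
a_k^2\le\frac1\delta\int_{B_R}\frac{\Gamma_{h_k,h_k}}{h_k^2}\dif x
\longrightarrow\frac{\|[X,Y]\|_{L^1(B_R)}}\delta\qquad\text{as }k\to\infty.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $p\ge2$]
It is enough to treat $p=2$. Since $\Phi^t_X=\Phi^1_{tX}$ and
$\Phi^s_Y=\Phi^1_{sY}$, we may also assume $t=s=1$. Fix $r>0$, let
$R=r+\|X\|_\infty+\|Y\|_\infty$, and take $g\in L^2(\R^d)$ from Lemma
\ref{lem:moll}. We apply Proposition \ref{prop:key} to $X_\eps,Y_\eps,g_\eps$,
with
\[
\lambda=1,\qquad\delta=\eps,
\]
and with $K$ independent of $\eps$.

Because $[X,Y]=0$, the first term on the right of \eqref{eq:key} is bounded as
$\eps\to0$, by Lemma \ref{lem:moll}(ii). Consider the sum. We have
$g_\eps\le\|g\|_{L^2}\|\rho_\eps\|_{L^2}\le C\eps^{-d/2}$, so its terms vanish
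for $j>N_\eps:=\lceil d\log_2(1/\eps)+C\rceil$. By Jensen's inequality
$(g_\eps-M)_+\le(g-M)_+*\rho_\eps$, so its $j$-th term is at most
\[
\theta_j:=\|(g-2^{j/2})_+\|_{L^2(\R^d)}.
\]
These numbers do not depend on $\eps$ and tend to zero. Hence
$\sum_{j\le N_\eps}\theta_j=o(N_\eps)$, and \eqref{eq:key} becomes
\[
\big\|\ell\big(e^{-10}\,\Gamma^\eps_{1,1}/\eps\big)\big\|_{L^2(B_r)}
=o\big(\log(1/\eps)\big).
\]
For fixed $\eta>0$, on the set $\{\Gamma^\eps_{1,1}>\eta\}$ the function inside
the norm is at least $\frac12\log(e^{-10}\eta/\eps)$. Therefore
$|B_r\cap\{\Gamma^\eps_{1,1}>\eta\}|\to0$, that is, $\Gamma^\eps_{1,1}\to0$ in
measure on $B_r$. By Lemma \ref{lem:moll}(iii), $\Gamma_{1,1}=0$ almost
everywhere in $B_r$, and $r$ is arbitrary.
\end{proof}

When $p>2$ the series in \eqref{eq:key} is bounded uniformly in $\eps$, and it
pays to take $\lambda$ large.

\begin{proof}[Proof of Theorem \ref{thm:quant}]
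Implicit constants depend on the quantities listed in the statement. Fix
$|t|,|s|\le T$ and any $\beta>\|[X,Y]\|_{L^1(B_R)}$. It suffices to prove
\begin{equation}\label{eq:goal}
\int_{B_r}\Gamma_{t,s}\dif x\lesssim\big[\log(1+1/\beta)\big]^{-p}.
\end{equation}
The fields are bounded, so $\Gamma_{t,s}\lesssim1$ and
$\Gamma^\eps_{t,s}\lesssim1$ in $B_r$. We may therefore assume $\beta\le1/2$,
and we write $\beta=e^{-40\lambda}$.

By Lemma \ref{lem:moll}(ii), $\|[X_\eps,Y_\eps]\|_{L^1(B_R)}\le\beta$ for small
$\eps$. Apply Proposition \ref{prop:key} to $tX_\eps,sY_\eps,Tg_\eps$, with this
$\lambda$ and with $\delta=e^{-20\lambda}$. Since
$\omega(M)^2\le M^{2-p}\|Tg\|_{L^p}^p$, we find
\[
\big\|\ell\big(e^{10\lambda}\Gamma^\eps_{t,s}\big)\big\|_{L^2(B_r)}
\lesssim e^{-10\lambda}+\lambda^{1-p/2}\lesssim\lambda^{1-p/2}.
\]
Where $\Gamma^\eps_{t,s}>e^{-8\lambda}$, the function inside the norm exceeds
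$\lambda$. This part of $B_r$ thus has measure $\lesssim\lambda^{-p}$, and
\[
\int_{B_r}\Gamma^\eps_{t,s}\dif x\lesssim e^{-8\lambda}+\lambda^{-p}
\lesssim\lambda^{-p}.
\]
Let $\eps\to0$ using Lemma \ref{lem:moll}(iii). As
$\log(1+1/\beta)\le80\lambda$, this proves \eqref{eq:goal}.
\end{proof}

\section{Non-commutativity for $1\le p<2$}\label{sec:example}

The following proposition is the second half of Theorem \ref{thm:main}.

\begin{prop}[\cite{N,BT}]
For every $d\ge2$ there are bounded, divergence free fields $X,Y$ on $\R^d$,
belonging to $W^{1,p}_{loc}$ for all $p<2$ and satisfying $[X,Y]=0$ almost
everywhere, such that for all $t,s>0$ we have $\Gamma_{t,s}>0$ almost
everywhere in a nonempty open set.
\end{prop}

\begin{proof}
We may take $d=2$, since a planar field extends to $\R^2\times\R^{d-2}$ by
$(z,z')\mapsto(X(z),0)$. Identify $\R^2$ with $\mathbb C$, and for $z\ne0$ put
\[
Q(z)=\frac{z^2}{|z|},\qquad X=(DQ)^{-1}e_1,\qquad Y=(DQ)^{-1}e_2.
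\]
The map $Q$ preserves the modulus and doubles the argument, so $\det DQ=2$. The
fields are smooth away from the origin and homogeneous of degree zero. Hence
they are bounded and $|DX|+|DY|\le C/|z|$. Being smooth on every line that
misses the origin, they belong to $W^{1,p}_{loc}$ for $p<2$. Near any $z\ne0$,
the map $Q$ is a chart with constant Jacobian in which $X$ and $Y$ are
constant. So $\dv X$, $\dv Y$ and $[X,Y]$ vanish almost everywhere.

Along an integral curve of $X$, the point $Q$ moves with velocity $e_1$. If
$\operatorname{Im}Q(z)\ne0$, the curve starting at $z$ therefore stays away from
the origin. It is then unique and global, and for almost every $z$ it is the
trajectory of the Regular Lagrangian flow. The same holds for $Y$, with
velocity $e_2$, if $\operatorname{Re}Q(z)\ne0$.

Let $z$ belong to the nonempty open set $Q^{-1}\big((-t,0)\times(-s,0)\big)$.
Follow the two flows from $z$ in either order. The images under $Q$ of the two
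paths run from $Q(z)$ to $Q(z)+t+is$, and together they bound a rectangle with
the origin in its interior. The increments of $\arg Q$ along them differ by
$2\pi$, so the increments of the argument along the paths themselves differ by
$\pi$. The two endpoints have the same nonzero modulus, and we conclude that
\[
\Phi^t_X\circ\Phi^s_Y(z)=-\,\Phi^s_Y\circ\Phi^t_X(z)\ne0
\]
for almost every such $z$.
\end{proof}

\end{document}
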